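\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amscd}

\numberwithin{equation}{section}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\newtheorem{assumption}[equation]{Assumption}
\newtheorem{ntt}[equation]{}

\newcommand{\CH}{\operatorname{CH}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\ff}{\mathbb{F}}

\title[Motives of Borel varieties via Nakayama's lemma]
{Motives of varieties of Borel subgroups via Nakayama's lemma}
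\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E$ be a torsor under a split semisimple group $G$ with a Borel subgroup $B$, and let $A^*$ be a free oriented cohomology theory. Petrov and Semenov described all decompositions of the $A^*$-motive of $E/B$ by means of a quotient of the bialgebra $A^*(G)$. We give a short proof of their theorem, based on reduction modulo nilpotent augmentation ideals. It needs no Demazure operators, no comparison of ranks and no general Rost nilpotence theorem.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview of the decomposition theorem}

Let $G$ be a split semisimple algebraic group over a field, $B$ a Borel subgroup and $E$ a $G$-torsor. Panin \cite{Pa94} expressed the $K^0$-motive of $E/B$ through Tits algebras. Petrov, Semenov and Zainoulline \cite{PSZ08} showed that, modulo a prime, the indecomposable summands of its Chow motive are all Tate twists of one another. For general oriented theories, Neshitov, Petrov, Semenov and Zainoulline \cite{NPSZ18} related the summands to modules over a Hecke-type algebra.

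In \cite{PS21} Petrov and Semenov attached to $E$ and to a theory $A^*$ a quotient bialgebra $H$ of $A^*(G)$, the \emph{$J$-invariant}. Their main theorem \cite[Theorem~5.7]{PS21} concerns free theories for which all finitely generated graded $A^*(\pt)$-modules are projective. It matches the decompositions of the motive of $E/B$ with those of $A^*(G/B)$ over the dual algebra $H^\vee$. If the rational cycles form a free module, it also writes this motive as a sum of Tate twists of one motive $\mathcal R$, which has realization $H$ and decomposes in the same way as $H^\vee$. For applications to Morava motives see \cite{LP23} and \cite{GLPS24}.

\subsection{Outline of the new proof}

We prove this result in full as Theorem~\ref{mainthm}. The hypothesis is slightly weaker than in \cite{PS21}, since only $H$ has to be projective. The theorem rests on three facts, and each of them can be checked modulo a nilpotent ideal.

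$\bullet$ \emph{Correspondences on $E/B$ with zero realization are nilpotent} (Corollary~\ref{nilp}). In \cite{PS21} this is imported from the Rost nilpotence theorems of \cite{CGM05} and \cite{GiV18}. Here it follows at once from Lemma~\ref{fibre}, which computes $A^*(E/B\times E/B)$ modulo the augmentation ideal of $A^*(E/B)$.

$\bullet$ \emph{The comodule $A^*(G/B)$ is cofree on the rational cycles} (Proposition~\ref{cofree}). The proof in \cite[Lemmas~5.4 and~5.5]{PS21} uses the calculus of Demazure operators from \cite{CPZ13}, an induction along a filtration defined by these operators, and the splitting of a second filtration. We replace all of this by three explicit maps, each of which reduces to the identity of $H$.

$\bullet$ \emph{Every comodule endomorphism of $A^*(G/B)$ is rational} (Proposition~\ref{full}). In \cite[Lemma~5.6]{PS21} this comes from a comparison of ranks, based on a decomposition of $A^*(E/B\times E/B)$ taken from \cite{CM06} and \cite{NZ06}. The extension to two torsors in \cite{LP23} compares ranks as well. We use Lemma~\ref{fibre} again, together with Nakayama's lemma.

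The geometric input is limited to the basic properties of oriented theories recalled in Section~\ref{sec-back}. No statement of \cite{PS21} is assumed.

\subsection{Sources of the arguments}

The constructions and lemmas of Section~\ref{sec-hopf} are due to Petrov and Semenov \cite[Section~4 and Lemma~5.3]{PS21}; for Lemma~\ref{torsor} see also \cite[Proposition~5.1]{GiZ12}. We reprove them in condensed form. The simplification lies in Section~\ref{sec-borel}.

Proposition~\ref{cofree} is modelled on the theorem of Milnor and Moore on connected comodule algebras \cite[Theorem~4.7]{MM65}, with nilpotence in place of connectedness. The map $\Phi$ in its proof is a version of the canonical map of Hopf--Galois theory; compare the normal basis theorems of \cite{KT81} and \cite{Kr02}. The surjectivity in Lemma~\ref{fibre} is a form of the generic point argument used in \cite{PSZ08}. Corollary~\ref{nilp} is a known statement: besides the references above, see \cite{VZ08} and \cite[Section~6]{Ne13}, which treat generically split varieties.

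\section{Background on oriented theories and correspondences}\label{sec-back}

Throughout, $A^*$ is either a free theory $\Omega^*\otimes_{\mathbb L}\Lambda$ over a field $F$ of characteristic zero (see \cite{LM07}), or the Chow theory $\CH^*\otimes\Lambda$ over an arbitrary field $F$. Thus $\Lambda=A^*(\pt)$, and we assume $\Lambda\ne0$.

Unadorned $\otimes$ and $\Hom$ are taken over $\Lambda$, and $Q^\vee=\Hom(Q,\Lambda)$. The groups $\Hom$ and $\End$ of graded modules contain maps of all degrees, whereas direct sum decompositions are always graded. The shift $Q(m)$ is given by $Q(m)^j=Q^{j-m}$.

We fix a split semisimple group $G$ over $F$, a split maximal torus $T$, a Borel subgroup $B\supset T$ and a right $G$-torsor $E$ over $F$. We put
\[
Y=G/B,\qquad X=E/B,\qquad d=\dim X,\qquad C=A^*(Y).
\]

\begin{ntt}[Homotopy invariance and localization]\label{homloc}
The pullback along a torsor under a vector bundle is an isomorphism. If $L$ is a line bundle on a smooth variety $V$ and $L^\times$ is the complement of the zero section, then the localization sequence shows that $A^*(V)\to A^*(L^\times)$ is surjective with kernel $c_1(L)A^*(V)$. See \cite{LM07} and, for the Chow theory, \cite{EKM}.
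\end{ntt}

\begin{ntt}[Augmentation]\label{aug}
For a smooth geometrically irreducible variety $V$ let $A^+(V)$ be the $\Lambda$-span of the image of $\Omega^{>0}(V)$ in $A^*(V)$. (For the Chow theory read $\CH$ instead of $\Omega$.) The generalized degree formula \cite[Theorem~4.4.7]{LM07} gives $A^*(V)=\Lambda\cdot1+A^+(V)$; for the Chow theory this is obvious.

Recall that $\Omega^i$ vanishes when $i$ exceeds the dimension. Hence $A^+(V)^{\dim V+1}=0$, and the pullback
\[
\eps\colon A^*(V)\to A^*(\Spec K)=\Lambda
\]
to a point of $V$ over any field extension $K/F$ kills $A^+(V)$. So $\eps$ has the nilpotent kernel $A^+(V)$ and depends neither on $K$ nor on the point. In particular, it is compatible with pullbacks and with extension of scalars.
\end{ntt}

\begin{ntt}[The split variety]\label{cell}
The variety $Y$ is cellular, so its motive is a finite sum of Tate motives (see \cite[Corollary~66.4]{EKM} and \cite[Section~2]{VY07}). This means that the class of the diagonal is $\sum x_i\times y_i$ for some homogeneous $x_i,y_i\in C$ with $\deg(x_iy_j)=\delta_{ij}$, where $\deg$ is the pushforward to the point. Letting the diagonal act on $A^*(Y\times V)$, one sees that the $x_i$ form a basis of it over $A^*(V)$, for every smooth $V$. Thus
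\[
A^*(Y\times V)=C\otimes A^*(V),
\]
the module $C$ is free of finite rank and unchanged by field extensions, and the pairing $\deg(xy)$ identifies $C$ with $C^\vee$.
\end{ntt}

\begin{ntt}[Correspondences]\label{corr}
Put $P=A^*(X\times X)$, with the composition
\[
\alpha\circ\beta=(\pr_{13})_*(\pr_{12}^*\beta\cdot\pr_{23}^*\alpha).
\]
We regard $P$ as an $A^*(X)$-module through the first projection. By the projection formula,
\begin{equation}\label{linear}
\alpha\circ(x\beta)=x(\alpha\circ\beta)\quad\text{for }x\in A^*(X).
\end{equation}
A direct summand $N$ of the motive $M(X)$ is given by a projector $p\in P^d$. If $N'$ is given by $p'$, then the morphisms from $N$ to the Tate twist $N'\{m\}$ are the elements of $p'\circ P^{d+m}\circ p$.
\end{ntt}

\begin{ntt}[Nilpotent ideals]\label{nak}
Let $\mathfrak a$ be a nilpotent ideal of a commutative ring. A homomorphism of modules which is surjective modulo $\mathfrak a$ is surjective. An endomorphism which is the identity modulo $\mathfrak a$ is unipotent, hence bijective. We refer to both statements as Nakayama's lemma.

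We also use that, in any ring, a decomposition of $1$ into finitely many orthogonal idempotents lifts modulo a nilpotent two-sided ideal (see \cite[\S21]{La01}).
\end{ntt}

\section{Hopf-theoretic preliminaries}\label{sec-hopf}

\begin{lem}\label{torsor}
There are classes $t_1,\ldots,t_n\in A^+(X)$ such that for every smooth variety $V$ the pullback $A^*(X\times V)\to A^*(E\times V)$ is surjective with kernel generated by the $t_i$. These classes are compatible with field extensions and with isomorphisms of torsors.
\end{lem}
\begin{proof}
A basis of the character group of $B$ defines line bundles $L_1,\ldots,L_n$ on $E/B$. Put $t_i=c_1(L_i)$. The map $E/T\to E/B$ is a tower of torsors under line bundles, and $E$ is the fibre product over $E/T$ of the pullbacks of the $L_i^\times$. Multiply by $V$ and apply~\ref{homloc} at each step.
\end{proof}

For the trivial torsor, Lemma~\ref{torsor} and~\ref{cell} show that $A^*(G)$ is unchanged by field extensions and that $A^*(G\times V)=A^*(G)\otimes A^*(V)$. The group law therefore makes $A^*(G)$ a bialgebra, with a coproduct $\Delta$ and the counit $\eps$.

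Let $Z$ be one of the varieties $G$, $Y$, $Y\times Y$, with its left action $a\colon G\times Z\to Z$. The twisted form ${}_EZ$ is $E$, $X$, $X\times X$ respectively. The quotient map $\mu\colon E\times Z\to{}_EZ$ satisfies $\mu(eg,z)=\mu(e,gz)$.

Fix a field extension $K/F$ and a point $e\in E(K)$. The isomorphism $\mu(e,-)\colon Z_K\to({}_EZ)_K$ defines the restriction homomorphism
\[
\res\colon A^*({}_EZ)\to A^*(Z),\qquad\alpha\mapsto\bar\alpha.
\]
The elements of its image are called \emph{rational}. Since $A^*(E\times Z)=A^*(E)\otimes A^*(Z)$, this definition and the identity $\mu(eg,z)=\mu(e,gz)$ can be written as
\begin{equation}\label{twoform}
\bar\alpha=(\eps\otimes\id)\mu^*\alpha,\qquad a^*\bar\alpha=(\res\otimes\id)\mu^*\alpha.
\end{equation}
By the first formula, $\res$ does not depend on the choice of $K$ and $e$.

\begin{dfn}[{\cite[Definition~4.6]{PS21}}]\label{defH}
Let $J$ be the ideal of $A^*(G)$ generated by $\res A^+(E)=\res A^*(E)\cap\Ker\eps$. The \emph{$J$-invariant} of $E$ is $H=A^*(G)/J$. We write $q\colon A^*(G)\to H$ for the projection.
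\end{dfn}

\begin{lem}\label{coinv}
For every $\alpha\in A^*({}_EZ)$ one has $(q\otimes\id)a^*\bar\alpha=1\otimes\bar\alpha$.
\end{lem}
\begin{proof}
By the definition of $J$ we have $q(\res x)=\eps(x)\cdot1$ for all $x\in A^*(E)$. Now compare the two formulae~\eqref{twoform}.
\end{proof}

Taking $Z=G$, we see that the ring homomorphism $(q\otimes q)\Delta$ kills the generators of $J$. So does $\eps$, and hence $H$ is a quotient bialgebra of $A^*(G)$. The ring homomorphism
\[
\rho=(q\otimes\id)a^*\colon A^*(Z)\to H\otimes A^*(Z)
\]
makes $A^*(Z)$ a left $H$-comodule. By Lemma~\ref{coinv}, multiplication by a rational element is an endomorphism of this comodule.

Let $R=\res A^*(X)\subset C$ be the subring of rational elements, and put $I=\res A^+(X)=R\cap\Ker\eps$. This is a nilpotent ideal of $R$ with $R/I=\Lambda$.

\begin{lem}\label{quot}
The homomorphism $\pi=(\id\otimes\eps)\rho\colon C\to H$ is surjective, its kernel is $IC$, and $\eps\pi=\eps$.
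\end{lem}
\begin{proof}
Computing $\eps$ at the base point of $Y$, we see that $\pi$ is the pullback $C\to A^*(G)$ followed by $q$. In particular, $\eps\pi=\eps$. By Lemma~\ref{torsor} this pullback is surjective, and its kernel is generated by the elements $\bar t_i\in I$. By the same lemma $A^+(X)$ maps onto $A^+(E)$. Hence $I$ maps onto $\res A^+(E)$, and $IC$ is the preimage of $J$.
\end{proof}

The \emph{realization} of a correspondence $\alpha\in P$ is the map
\[
\alpha^\star\colon C\to C,\qquad\alpha^\star(c)=(\pr_1)_*(\bar\alpha\cdot\pr_2^*c).
\]
It has degree $m$ if $\alpha\in P^{d+m}$. The diagonal is realized by the identity, and
\begin{equation}\label{real}
(\alpha\circ\beta)^\star=\beta^\star\alpha^\star,\qquad(x\alpha)^\star=\bar x\cdot\alpha^\star\quad\text{for }x\in A^*(X).
\end{equation}

\begin{lem}\label{colin}
For every $\alpha\in P$ the map $\alpha^\star$ belongs to the ring $\End_H(C)$ of comodule endomorphisms of $C$.
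\end{lem}
\begin{proof}
The coaction commutes with $\pr_2^*$ because $\pr_2$ is equivariant, and with multiplication by $\bar\alpha$ because $\bar\alpha$ is rational. It commutes with $(\pr_1)_*$ by base change in the Cartesian square
\[
\begin{CD}
G\times Y\times Y @>a>> Y\times Y\\
@V{\id\times\pr_1}VV @VV{\pr_1}V\\
G\times Y @>a>> Y,
\end{CD}
\]
all of whose arrows are smooth.
\end{proof}

\section{The variety of Borel subgroups}\label{sec-borel}

Put $\mm=A^+(X)$.

\begin{lem}\label{fibre}
The map $P\to C^\vee$, $\alpha\mapsto\eps\alpha^\star$, is surjective with kernel $\mm P$.
\end{lem}
\begin{proof}
The variety $X$ splits over $E$: the map $(\pr_E,\mu)\colon E\times Y\to E\times X$ is an isomorphism of $E$-schemes. Consider the composition
\[
\varphi\colon P\longrightarrow A^*(E\times X)\simeq A^*(E)\otimes C\xrightarrow{\ \eps\otimes\id\ }C.
\]
By Lemma~\ref{torsor} the first arrow is surjective, and its kernel lies in $\mm P$. Since $\mm$ maps onto $A^+(E)$, the image of $\mm P$ is $A^+(E)\otimes C$, which is the kernel of the last arrow. So $\varphi$ is surjective with kernel $\mm P$.

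Computing $\eps$ at the point $e$, we find that $\varphi(\alpha)$ is the restriction of $\bar\alpha$ to the fibre of $\pr_1$ over the base point of $Y$. Write $\bar\alpha=\sum u_i\times v_i$. Then $\varphi(\alpha)=\sum\eps(u_i)v_i$ and $\alpha^\star(c)=\sum u_i\deg(v_ic)$, whence $\eps\alpha^\star(c)=\deg(\varphi(\alpha)c)$. Thus the identification $C\simeq C^\vee$ of~\ref{cell} turns $\varphi$ into the map of the lemma.
\end{proof}

\begin{cor}\label{nilp}
The two-sided ideal $\nn=\{\alpha\mid\alpha^\star=0\}$ of $(P,\circ)$ is nilpotent.
\end{cor}
\begin{proof}
By Lemma~\ref{fibre} we have $\nn\subset\mm P$. So~\eqref{linear} gives
\[
\nn\circ(\mm^kP)\subset\mm^k\nn\subset\mm^{k+1}P
\]
for all $k$, and therefore $\nn^{\circ(d+1)}\subset\mm^{d+1}P=0$.
\end{proof}

\begin{assumption}\label{assump}
From now on the $\Lambda$-module $H$ is projective.
\end{assumption}

By Lemma~\ref{quot} the module $H$ is finitely generated. So Assumption~\ref{assump} holds if all finitely generated graded $\Lambda$-modules are projective, which is \cite[Assumption~5.1]{PS21}.

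We regard $H\otimes R$ as an $R$-module and as a cofree comodule, with the coaction $\Delta\otimes\id$.

\begin{prop}\label{cofree}
There is an $R$-linear isomorphism of graded $H$-comodules $\psi\colon C\to H\otimes R$ such that $(\id\otimes\eps)\psi=\pi$.
\end{prop}
\begin{proof}
Choose a $\Lambda$-linear section $\sigma\colon H\to C$ of $\pi$ of degree zero, and define
\begin{align*}
\theta&\colon H\otimes R\to C,& h\otimes x&\mapsto\sigma(h)x,\\
\Phi&\colon H\otimes C\to H\otimes C,& h\otimes c&\mapsto\rho(\sigma(h))\cdot(1\otimes c).
\end{align*}
The map $\theta$ is $R$-linear, and by Lemma~\ref{quot} its reduction modulo $I$ is $\pi\sigma=\id_H$. The map $\Phi$ is $C$-linear, and its reduction modulo $A^+(Y)$ is $(\id\otimes\eps)\rho\sigma=\id_H$. By Nakayama's lemma $\theta$ is surjective and $\Phi$ is bijective. Since $H$ is flat, $H\otimes R$ is a submodule of $H\otimes C$, and by Lemma~\ref{coinv} the restriction of $\Phi$ to it is $\rho\theta$. Hence $\theta$ is also injective.

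Now put
\[
r=(\eps\otimes\id)\theta^{-1}\colon C\to R,\qquad\psi=(\id\otimes r)\rho\colon C\to H\otimes R.
\]
The map $r$ is $R$-linear, and $\eps r=\eps$ because $\eps\sigma=\eps\pi\sigma=\eps$. It follows that $(\id\otimes\eps)\psi=\pi$. Moreover, $\psi$ is $R$-linear by Lemma~\ref{coinv}, and it is a comodule map by the coassociativity of $\rho$. The endomorphism $\psi\theta$ of $H\otimes R$ reduces modulo $I$ to $\pi\sigma=\id_H$. So $\psi\theta$ is bijective, and hence so is $\psi$.
\end{proof}

\begin{prop}\label{full}
The realization map $P\to\End_H(C)$ is surjective.
\end{prop}
\begin{proof}
Let $R$ act on $\End_H(C)$ by $(xf)(c)=xf(c)$. By~\eqref{real} the image of $P$ is an $R$-submodule. There are $R$-linear isomorphisms
\[
\End_H(C)\simeq\Hom_H(C,H\otimes R)\simeq\Hom(C,R)=C^\vee\otimes R.
\]
The first is composition with $\psi$. The second is composition with $\eps\otimes\id$, and its inverse is $u\mapsto(\id\otimes u)\rho$. Consequently, $\End_H(C)/I\End_H(C)\simeq C^\vee$, where the class of $f$ corresponds to $(\eps\otimes\eps)\psi f=\eps f$. By Lemma~\ref{fibre} the image of $P$ maps onto this quotient, and Nakayama's lemma finishes the proof.
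\end{proof}

If $N$ is the summand of $M(X)$ given by a projector $p$, its realization is the graded comodule $A^*(\overline N)=p^\star C$. The realization of $N\{m\}$ is $A^*(\overline N)(m)$. Since $H$ is finitely generated and projective, left $H$-comodules are the same as right modules over the dual algebra $H^\vee$, by the rule $c\cdot\xi=(\xi\otimes\id)\rho(c)$.

As usual, decompositions of a motive or of a module are counted up to isomorphism, that is, up to an automorphism of the object being decomposed.

\begin{thm}[{Petrov--Semenov, \cite[Theorem~5.7]{PS21}}]\label{mainthm}
Under Assumption~\ref{assump} the following holds.
\begin{enumerate}
\item Realization gives a one-to-one correspondence between the direct sum decompositions of the $A^*$-motive $M(E/B)$ and those of the $H^\vee$-module $A^*(G/B)$.
\item Suppose that $R\simeq\bigoplus_{i\in\mathcal I}\Lambda(i)$ as a graded $\Lambda$-module, for a multiset of integers $\mathcal I$. Then there is an $A^*$-motive $\mathcal R$ such that
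\[
M(E/B)\simeq\bigoplus_{i\in\mathcal I}\mathcal R\{i\}
\]
and $A^*(\overline{\mathcal R})\simeq H$ as graded $H$-comodules.
\item The direct sum decompositions of $\mathcal R$ correspond bijectively to those of $H^\vee$ as a module over itself.
\end{enumerate}
\end{thm}
\begin{proof}
Let $N$ and $N'$ be Tate twists of direct summands of $M(X)$. By Proposition~\ref{full}, every comodule map $A^*(\overline{N'})\to A^*(\overline N)$ of degree zero is the realization of a morphism $N\to N'$: extend it by zero to $C$, lift it to a homogeneous element of $P$, and compose with the two projectors. By Corollary~\ref{nilp}, the endomorphisms of $N$ with zero realization form a nilpotent ideal. This has two consequences.
\begin{itemize}
\item[(a)] Every decomposition of the comodule $A^*(\overline N)$ is the realization of a decomposition of $N$. Indeed, orthogonal idempotents lift by~\ref{nak}.
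\item[(b)] Every isomorphism of graded comodules $A^*(\overline{N'})\simeq A^*(\overline N)$ is the realization of an isomorphism $N\simeq N'$. Indeed, lift it and its inverse. Both compositions of the lifts are unipotent, so the lifts are invertible.
\end{itemize}
Thus the map from decompositions of $N$ to decompositions of $A^*(\overline N)$ is surjective by~(a), and it is injective by~(b) applied to each summand. For $N=M(X)$ this is~(1).

In the situation of~(2), Proposition~\ref{cofree} gives $C\simeq\bigoplus_{i\in\mathcal I}H(i)$. In particular, $\mathcal I$ is finite and non-empty. By~(a) we have $M(X)=\bigoplus_{i\in\mathcal I}N_i$ with $A^*(\overline{N_i})\simeq H(i)$. Choose $j\in\mathcal I$ and put $\mathcal R=N_j\{-j\}$. Then $A^*(\overline{\mathcal R})\simeq H$, and $N_i\simeq\mathcal R\{i\}$ for all $i$ by~(b). This proves~(2).

Finally, the case $N=\mathcal R$ shows that the decompositions of $\mathcal R$ correspond to those of the right $H^\vee$-module $H$. As $H$ is finitely generated and projective over $\Lambda$, the duality $Q\mapsto Q^\vee$ matches these with the decompositions of the left $H^\vee$-module $H^\vee$. This proves~(3).
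\end{proof}

As in \cite{PS21}, one recovers the decomposition of the Chow motive found in \cite{PSZ08}.

\begin{cor}
Let $A^*=\CH^*\otimes\ff_\ell$ for a prime $\ell$. Then $M(E/B)$ is a direct sum of Tate twists of one indecomposable motive, whose Poincar\'e polynomial over a splitting field is that of $H$.
\end{cor}
\begin{proof}
All graded $\ff_\ell$-modules are free, so all parts of Theorem~\ref{mainthm} apply. The component of degree zero of $H^\vee$ is $(H^0)^\vee=\ff_\ell$, which has no non-trivial idempotents. Hence $\mathcal R$ is indecomposable.
\end{proof}

\end{document}
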